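\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Zbar}{\overline{\mathbb Z}_\ell}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cO}{\mathcal O}
\newcommand{\on}{\operatorname}

\begin{document}

\title{Non-density of arithmetic local systems over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective curve of genus at least two over a finitely generated field, and let $\bar\rho$ be an absolutely irreducible mod $\ell$ representation of its geometric fundamental group. Over a finite field, the lifts of $\bar\rho$ with finite Galois orbit are Zariski dense in the deformation space, at least for odd $\ell$. We show that in characteristic zero this statement fails for every curve, every prime $\ell$ and every rank at least two. The main tool is an $\ell$-adic Manin--Mumford theorem for maps to a formal torus which need not be finite.
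\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main results}
This paper concerns the finite orbits of a Galois group on the deformation spaces of a geometric fundamental group. Throughout, $X$ is a smooth, projective, geometrically connected curve of genus $g\geq2$ over a finitely generated field $K$, and $\ell$ is a prime invertible in $K$. We write $\Delta=\pi_1^{\text{\'et}}(X_{\bar K})$. The absolute Galois group $G_K$ acts on $\Delta$ by outer automorphisms.

\begin{defn}
A continuous representation $\rho:\Delta\to GL_r(\Zbar)$ is \emph{arithmetic} if its character is fixed by an open subgroup of $G_K$.
\end{defn}

Every subquotient of a representation which extends to $\pi_1^{\text{\'et}}(X_{K'})$, with $K'/K$ finite, is arithmetic. So our results apply to the arithmetic representations of \cite{Litt1}, and in particular to those of geometric origin.

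Let $k$ be a finite field of characteristic $\ell$, and fix an embedding of $W=W(k)$ into $\Zbar$. An absolutely irreducible representation $\bar\rho:\Delta\to GL_r(k)$ has a universal deformation ring
$$R_{\bar\rho}\simeq W[[T_1,\dots,T_d]],\qquad d=2+(2g-2)r^2.$$
If $K$ is finite and $\ell$ is odd, the arithmetic lifts of $\bar\rho$ are Zariski dense in $\on{Spec}R_{\bar\rho}$. This follows from work of de Jong and Gaitsgory \cite{deJong,Gaitsgory}; see \cite[\S3]{EK1}. For $r=1$ density holds over any $K$, since characters of finite order are arithmetic. We settle the question of whether this density theorem extends to number fields.

\begin{theorem}\label{main}
Suppose $K$ has characteristic zero. For every $X$, every prime $\ell$ and every $r\geq2$, there are infinitely many absolutely irreducible mod $\ell$ representations $\bar\rho$ of $\Delta$ of rank $r$ with the following property: some nonzero element of $R_{\bar\rho}$ vanishes at every arithmetic lift of $\bar\rho$.
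\end{theorem}

No bound is imposed on the coefficient fields of the lifts or on their fields of definition, and there is no hypothesis on the reduction or the monodromy of $X$. Each of these $\bar\rho$ does have infinitely many arithmetic lifts (Example \ref{monomial}).

\begin{corollary}\label{lifting}
Let $K$ be a number field, let $\ell$ be odd, and let $\bar\rho$ be as in Theorem \ref{main}. For all but finitely many places $v$ of $K$, a Zariski dense set of lifts of $\bar\rho$ are arithmetic on the reduction of $X$ at $v$ and are not arithmetic on $X$.
\end{corollary}

Under an assumption on $X$ we can also treat the trivial residual representation. Let $R_r^\square$ be the complete local $\Z_\ell$-algebra classifying continuous homomorphisms $\Delta\to GL_r(A)$ which are trivial modulo the maximal ideal of $A$.

\begin{theorem}\label{trivial}
Let $K$ be a number field. Suppose that the Jacobian of $X$ fails to have potentially good reduction at some place not dividing $\ell$. Then for every $r\geq2$ the arithmetic points are not Zariski dense in $\on{Spec}R_r^\square[1/\ell]$.
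\end{theorem}

Both theorems rest on the following statement about local rings. By a \emph{point} of a complete local $W$-algebra $R$ we mean a continuous $W$-algebra homomorphism $R\to\Zbar$. The group $1+\fm_R$ is a $\Z_\ell$-module under exponentiation.

\begin{theorem}\label{MM}
Let $R$ be a complete Noetherian local $W$-algebra with residue field $k$, which is a domain of characteristic zero and of Krull dimension $d+1$. Let $u_1,\dots,u_N\in1+\fm_R$. Suppose that the points at which all the $u_j$ are roots of unity are Zariski dense. Then the $\Z_\ell$-module generated by the $u_j$ has rank at most $d(d+1)/2$.
\end{theorem}

\subsection{Outline of the proofs}
Here is the plan for Theorem \ref{main}.

\emph{Step 1 (Section \ref{prelim}).} We recall two facts about an arithmetic representation $\rho$. Frobenius acts with a single weight on the cotangent space of $R_{\bar\rho}$ at $\rho$. Also, the eigenvalues of $\rho$ along a vanishing cycle, on any finite \'etale cover of $X$, are roots of unity.

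\emph{Step 2 (Section \ref{units}).} We prove Theorem \ref{MM} by differentiating roots of unity of large order. Now suppose that the arithmetic points are dense, and that a unit $u$ is a root of unity at all of them. The Frobenius translates of $u$ then span a module of finite rank, whose weights can be read off from cotangent spaces. It follows that $u-1$ cannot vanish to order two at an arithmetic point unless $u=1$ (Proposition \ref{critical}).

\emph{Step 3 (Section \ref{applications}).} We construct a unit which contradicts this. Even if $X$ has good reduction everywhere, it has covers of degree $qr$ with bad reduction above a large prime $q$. Their stable reductions have separating nodes. An eigenvalue of the universal deformation along the corresponding loop is the required unit.

\subsection{Relation to earlier work}
Over finite fields, Esnault and Kerz \cite{EK1} conjecture the density of arithmetic points for every residual representation. In characteristic zero they conjectured that local systems of geometric origin are dense in character varieties \cite{EK2}. Landesman and Litt disproved the latter conjecture, and showed that on the \emph{generic} curve of genus $g$ an arithmetic representation of rank less than $\sqrt{g+1}$ has finite image \cite[Theorem 9.1.2]{LL}. Their argument uses the mapping class group, so it does not apply over number fields. Lam \cite{Lam} proved by Hodge theory that a curve of genus two carries only finitely many irreducible $SL_2$-local systems of geometric origin. To pass from such a result to arithmetic representations one would need the relative Fontaine--Mazur conjecture, which is open.

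For arbitrary curves, Litt \cite{Litt1,Litt2} used weights on completed group rings and deformation rings to prove that arithmetic points are discrete in the $\ell$-adic topology. We use weights in the same way in Lemma \ref{weights}. Discreteness also holds over finite fields, so it does not decide Zariski density. We know of no earlier result giving the conclusion of Theorem \ref{main} for a curve over a number field.

For closed subschemes of a formal torus, the $\ell$-adic Manin--Mumford theorem is due to Monsky \cite{Monsky} and Serban \cite{Serban}; see also \cite{Hida}. It implies Theorem \ref{MM}, with the bound $d$, when the map to the torus is finite. Our maps need not be finite, and their images can then be Zariski dense in a space of larger dimension. For instance, $W[[T_1,T_2,T_3]]$ embeds in $W[[T_1,T_2]]$. We deal with this using a normalization device from the work of Denef and van den Dries \cite{DvD}, together with Fontaine's computation of the differentials of roots of unity \cite{Fontaine}. The reductions in Step 3 are of the kind studied by Raynaud \cite{Raynaud}.

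\section{Preliminaries on deformation rings and vanishing cycles}\label{prelim}

In this section $K$ is a number field. Replacing $K$ by a finite extension does not change the set of arithmetic representations, and we do so freely.

\subsection{Deformation rings}
Let $\bar\rho:\Delta\to GL_r(k)$ be absolutely irreducible, and let $R=R_{\bar\rho}$ be its universal deformation ring \cite{Mazur}. By Poincar\'e duality, the trace map $H^2(\Delta,\on{End}\bar\rho)\to H^2(\Delta,k)$ is an isomorphism. It takes the obstruction to lifting a deformation to the obstruction to lifting its determinant. The latter vanishes because $\Delta^{\rm ab}\simeq\widehat\Z^{2g}$. Hence $R$ is a power series ring over $W$.

As $\Delta$ is topologically finitely generated, we may assume that $G_K$ fixes the isomorphism class of $\bar\rho$. Then $G_K$ acts on $R$, with
$$\sigma\bigl(\on{tr}\rho^{\rm univ}(\delta)\bigr)=\on{tr}\rho^{\rm univ}(\sigma(\delta)).$$
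The ring $R$ is topologically generated by these traces. So the arithmetic lifts of $\bar\rho$ correspond to the points of $R$ with finite orbit, and $G_K$ permutes them.

\subsection{Weights}
Fix a place $w$ of good reduction for $X$ whose residue characteristic $p$ divides neither $\ell$ nor the order of the image of $\bar\rho$. Let $Q$ be the cardinality of its residue field, and let $F\in G_K$ be an arithmetic Frobenius element at $w$. We say that a number has \emph{size} $c$ if it is algebraic and all its complex conjugates have absolute value $c$.

\begin{lemma}\label{weights}
Let $x$ be a point of $R$ fixed by $F^n$, where $n\geq1$, with values in a finite extension $E$ of $W[1/\ell]$. Let $\fn\subset R\otimes_WE$ be its maximal ideal. Then the eigenvalues of $F^n$ on $\fn^j/\fn^{j+1}$ have size $Q^{nj/2}$.
\end{lemma}

\begin{proof}
Since $\fn^j/\fn^{j+1}=\on{Sym}^j(\fn/\fn^2)$, it suffices to take $j=1$. All deformations of $\bar\rho$ factor through the maximal prime-to-$p$ quotient of $\Delta$. By specialization they are representations of the fundamental group of the geometric special fibre $X_{\bar w}$, and $\fn/\fn^2$ is dual to $H^1(X_{\bar w},\on{End}\rho_x)$.

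The representation $\rho_x$ is irreducible and fixed by $F^n$, so it extends to a Weil sheaf over $\F_{Q^n}$. After a constant twist its determinant has finite order. It is then pure of weight zero \cite[Th\'eor\`eme VII.6]{Lafforgue}. As $X$ is projective, $H^1(X_{\bar w},\on{End}\rho_x)$ is pure of weight one \cite[Th\'eor\`eme 3.2.3]{Deligne}. The eigenvalues of arithmetic Frobenius on its dual therefore have size $Q^{n/2}$.
\end{proof}

\subsection{Vanishing cycles}\label{cycles}
We recall the standard description of the pro-$\ell$ fundamental group of a degenerating curve; see \cite{Saidi} or \cite[\S\S1--2]{Mochizuki}. Let $L$ be a finite extension of $\Q_q$, with $q\neq\ell$. Let $\mathcal Y$ be a stable curve over $\cO_L$ with smooth generic fibre $Y$, and let $\Gamma$ be the maximal pro-$\ell$ quotient of $\pi_1^{\text{\'et}}(Y_{\bar L})$.

For each component of the geometric special fibre, take a closed oriented surface whose genus is the geometric genus of that component. Join these surfaces by one tube for each node, and call the result $\Sigma$. Then $\Gamma$ is isomorphic to the pro-$\ell$ completion of $\pi_1(\Sigma)$, in such a way that the following hold.
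\begin{enumerate}
\item A node, together with a branch at it, determines an inertia homomorphism $\Z_\ell(1)\to\Gamma$ up to conjugacy. Its image is generated by a loop $\gamma$ around the corresponding tube. We call $\gamma$ a \emph{vanishing cycle}.
\item A connected union of components determines a subgroup of $\Gamma$ up to conjugacy. It is topologically generated by the fundamental group of the corresponding subsurface.
\end{enumerate}
These homomorphisms and subgroups are compatible with the actions of $\on{Aut}(\mathcal Y/\cO_L)$ and of $G_L$. The first group acts trivially on $\Z_\ell(1)$, and the second acts through the cyclotomic character.

The next lemma is Grothendieck's argument for quasi-unipotence \cite[Appendix]{SerreTate}.

\begin{lemma}\label{quasiunipotent}
Let $Y\to X_{\bar K}$ be a connected finite \'etale cover, and let $\gamma\in\Gamma$ be a vanishing cycle of its stable model at a place not dividing $\ell$. Let $\rho$ be an arithmetic representation of $\Delta$ whose restriction to $\pi_1^{\text{\'et}}(Y)$ factors through $\Gamma$. Then the eigenvalues of $\rho(\gamma)$ are roots of unity.
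\end{lemma}

\begin{proof}
A suitable power of a Frobenius element at the given place fixes the cover, the node, its branches, and the character of $\rho$. It takes the conjugacy class of $\gamma$ to that of $\gamma^a$, for an integer $a>1$. Thus $\on{tr}\rho(\gamma^j)=\on{tr}\rho(\gamma^{aj})$ for all $j$. So raising to the power $a$ permutes the eigenvalues of $\rho(\gamma)$.
\end{proof}

\section{Units with a dense set of torsion values}\label{units}

Write $\bar\fm$ for the maximal ideal of $\Zbar$, and normalize the valuation by $v(\ell)=1$. The points of $W[[T_1,\dots,T_m]]$ are the elements of $\bar\fm^m$, the set of $m$-tuples in $\bar\fm$.

\subsection{Solutions of bounded degree}

\begin{lemma}\label{degree}
Let $f_1,\dots,f_e\in W[[S,T]]$, where $S=(S_1,\dots,S_n)$ and $T=(T_1,\dots,T_m)$. There is an integer $D$ with the following property. Let $E/W[1/\ell]$ be finite and totally ramified, and let $s$ be an $n$-tuple in $\fm_E$. If the system $f_j(s,T)=0$ has a solution in $\bar\fm^m$, then it has one defined over an extension of $E$ of degree at most $D$.
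\end{lemma}

\begin{proof}
We use induction on $m$, for all $n$ at once. The case $m=0$ is trivial.

Regard the $f_j$ as series in $T$ with coefficients in the Noetherian ring $W[[S]]$. Finitely many of these coefficients, say $c_1,\dots,c_h$, generate the ideal generated by all of them. We can therefore write $f_j=\sum_ic_if_{ji}$ with $f_{ji}\in W[[S,T]]$.

If all $c_i(s)$ vanish, then $T=0$ is a solution. Otherwise choose $i_0$ with $v(c_{i_0}(s))$ minimal. Since $E$ has residue field $k$, we have
$$c_i(s)/c_{i_0}(s)=b_i+z_i,$$
where $b_i\in W$ is a Teichm\"uller representative and $z_i\in\fm_E$. Put
$$g_j=\sum_i(b_i+Z_i)f_{ji}\in W[[S,Z,T]].$$
Then $g_j(s,z,T)=f_j(s,T)/c_{i_0}(s)$. Only finitely many systems $(g_j)$ arise in this way, so it is enough to find a bound for each of them.

One of the series $g_j(s,z,T)$, say the first, has a coefficient equal to $1$. Hence $g_1$ has nonzero image in $k[[T]]$. After a substitution $T_i\mapsto T_i+T_m^{a_i}$ for $i<m$, which preserves fields of definition of solutions, it has nonzero image in $k[[T_m]]$. By Weierstrass preparation and division, we may replace $g_1$ by a distinguished polynomial $P$ in $T_m$, and each other $g_j$ by a polynomial $P_j$ in $T_m$. Their coefficients lie in $W[[S,Z,T_1,\dots,T_{m-1}]]$. As there is a solution, $\deg P>0$.

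Let $U$ be a new variable, and consider the coefficients, with respect to $U$, of
$$\on{Res}_{T_m}\Bigl(P,\ \sum_{j\geq2}U^jP_j\Bigr).$$
They vanish at a point if and only if $P$ and all the $P_j$ have a common root there. Such a root lies in $\bar\fm$, because $P$ is distinguished. By induction this new system in $m-1$ unknowns has a solution of bounded degree over $E$. Adjoining a common root multiplies the degree by at most $\deg P$.
\end{proof}

\subsection{Differentiating roots of unity}

\begin{lemma}\label{derivation}
Let $\zeta$ be a root of unity of order $\ell^n$, with $n\geq1$. Let $E=W[1/\ell](\zeta)$, and let $E'/E$ have degree at most $D$. There is a $W$-linear derivation
$$\partial:\cO_{E'}\to\cO_{E'}/\ell^{n-1}\qquad\text{with}\qquad\partial\zeta=\ell^D\zeta.$$
\end{lemma}

\begin{proof}
The module of differentials of a finite extension of $\ell$-adic integer rings is cyclic, and its annihilator is the different \cite[III, \S7]{Serre}. Consider the sequence
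$$0\to\cO_{E'}\otimes_{\cO_E}\Omega_{\cO_E/W}\to\Omega_{\cO_{E'}/W}\to\Omega_{\cO_{E'}/\cO_E}\to0.$$
It is right exact, and it is exact on the left because the lengths add, by transitivity of the different. The first term is generated by $d\zeta/\zeta$, whose annihilator has valuation $n-1/(\ell-1)\geq n-1$.

If $e$ is the ramification index of $E'/E$, the different of $E'/E$ has valuation at most $1+v(e)\leq D$ \cite[III, \S6]{Serre}. So $\ell^D$ kills the last term. We may now define $\partial$ by $\ell^D\,dy=\partial(y)\,d\zeta/\zeta$.
\end{proof}

\subsection{The rank bound}

\begin{proof}[Proof of Theorem \ref{MM}]
Write $R=A/I$, where $A=W[[T_1,\dots,T_m]]$. Let $\Lambda$ be a free submodule of maximal rank in the module generated by the $u_j$. Lifting a basis gives a $\Z_\ell$-linear map $u:\Lambda\to1+\fm_A$.

Let $\mathcal P$ be the given dense set of points. Each $x\in\mathcal P$ defines a character
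$$\xi_x:\Lambda\to\mu_{\ell^\infty},\qquad\xi_x(\lambda)=u(\lambda)(x).$$
Since $R$ is a domain and $\mathcal P$ is dense, there is an ultrafilter on $\mathcal P$ containing $\{x:f(x)\neq0\}$ for every nonzero $f\in R$. Limits, and the words ``almost all'', refer to this ultrafilter. For every nontrivial $\lambda\in\Lambda$, the order of $\xi_x(\lambda)$ tends to infinity.

Let $J\subset A$ be a prime ideal not containing $\ell$, and let $M\subset\Lambda$ be a submodule. Call $(J,M)$ \emph{admissible} if there are points $y_x\in\bar\fm^m$, indexed by $\mathcal P$, such that
\begin{equation}\label{admissible}
f(y_x)\to0\quad(f\in J),\qquad u(\lambda)(y_x)-\xi_x(\lambda)\to0\quad(\lambda\in M).
\end{equation}
The pair $(I,\Lambda)$ is admissible, with $y_x=x$.

Put $d(J)=\dim(A/J)-1$. Let $\Omega_J$ be the module of continuous differentials of $A/J$ over $W$, tensored with $\on{Frac}(A/J)$. The ring $A/J$ is finite over a power series ring over $W$ in $d(J)$ variables, so $\Omega_J$ has dimension $d(J)$. Let $\delta(J,M)\leq d(J)$ be the dimension of the subspace spanned by the $d\log u(\lambda)$, for $\lambda\in M$.

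\smallskip
\emph{Claim. Let $(J,M)$ be admissible with $M\neq0$. Then there are a prime $J'\supset J$ and a submodule $M'\subset M$ of corank one such that $(J',M)$ is admissible and $\delta(J',M')<\delta(J',M)$.}
\smallskip

Let $\zeta_x$ generate $\xi_x(M)$, and let $\ell^{n_x}$ be its order. Then $n_x\to\infty$. Write $\xi_x(\lambda)=\zeta_x^{a_x(\lambda)}$, with $a_x:M\to\Z_\ell$ linear and surjective. By compactness, the $a_x$ converge to a surjection $a:M\to\Z_\ell$. The field $E_x=W[1/\ell](\zeta_x)$ is totally ramified over $W[1/\ell]$.

We first improve the points $y_x$. Choose generators $f_i$ of $J$ and a basis $\lambda_j$ of $M$. Consider the system
$$f_i(T)=S_0Z_i,\qquad u(\lambda_j)(T)=1+S_j+S_0Z'_j,$$
with unknowns $T,Z,Z'$ and parameters $S$. By \eqref{admissible}, there are positive integers $k_x\to\infty$ such that, for almost all $x$, it has a solution with coordinates in $\bar\fm$ at the parameter values
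$$S_0=\ell^{k_x},\qquad S_j=\xi_x(\lambda_j)-1.$$
Conversely, the $T$-coordinates of any such family of solutions satisfy \eqref{admissible}. By Lemma \ref{degree}, we may thus assume that $y_x$ is defined over an extension $E'_x/E_x$ of degree at most $D$, with $D$ independent of $x$.

Let $\cO$ be the quotient of $\prod_{x\in\mathcal P}\Zbar$ by the ideal of families tending to zero. It is a domain containing $\Z_\ell$. Evaluation at the $y_x$ gives a homomorphism $y:A\to\cO$. Its kernel $J'$ is a prime containing $J$ but not $\ell$, and $(J',M)$ is admissible.

Let $\partial_x$ be the derivation given by Lemma \ref{derivation} for $\zeta_x$ and $E'_x$. Lift its values on the coordinates of $y_x$ to $\Zbar$, and let $t_1,\dots,t_m\in\cO$ be the classes of the resulting families. Define a derivation $\partial:A\to\cO$ by
$$\partial f=\sum_i y\Bigl(\frac{\partial f}{\partial T_i}\Bigr)t_i.$$
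By the chain rule, and since $n_x\to\infty$, the element $\partial f$ is represented by any family of lifts of the $\partial_x(f(y_x))$.

Each $\partial_x$ takes multiples of $\ell^j$ to multiples of $\ell^j$. It follows that $\partial$ kills $J'$. It also follows, using \eqref{admissible}, that
$$\partial u(\lambda)=\ell^Da(\lambda)\,y(u(\lambda))\qquad(\lambda\in M).$$
So $\partial$ induces a $\on{Frac}(A/J')$-linear map $\Omega_{J'}\to\on{Frac}(\cO)$ which sends $d\log u(\lambda)$ to $\ell^Da(\lambda)$. The claim holds with $M'=\ker a$.

\smallskip
We now show that every admissible pair satisfies
$$\on{rank}M\leq\delta(J,M)+\binom{d(J)}2,$$
by induction on $d(J)$ and then on the rank. We may assume $M\neq0$ and apply the claim. If $J'\neq J$, then $d(J')<d(J)$, and induction gives
$$\on{rank}M\leq d(J')+\binom{d(J')}2\leq\binom{d(J)}2.$$
If $J'=J$, the inequality for the admissible pair $(J,M')$ gives the one for $(J,M)$. Taking $(J,M)=(I,\Lambda)$ proves the theorem.
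\end{proof}

\subsection{Critical points}
We return to the ring $R=R_{\bar\rho}$ and the Frobenius element $F$ of Section \ref{prelim}.

\begin{prop}\label{critical}
Suppose that the arithmetic points of $R$ are Zariski dense. Let $u\in1+\fm_R$ be a root of unity at every arithmetic point. If $u-1$ vanishes to order at least two at some arithmetic point, then $u=1$.
\end{prop}

\begin{proof}
Let $M\subset1+\fm_R$ be the $\Z_\ell$-module generated by the $F^iu$, for $i\in\Z$. Every element of $M$ is a root of unity at every arithmetic point. By Theorem \ref{MM}, the space $M\otimes\Q_\ell$ has finite dimension.

We claim that all eigenvalues of $F$ on $M\otimes\Q_\ell$ have size $Q^{1/2}$. Let $M_1$ be the sum of the generalized eigenspaces for the other eigenvalues; it is defined over $\Q_\ell$. Let $x$ be an arithmetic point, fixed by $F^n$, with maximal ideal $\fn$. The map
$$M\to\fn/\fn^2,\qquad h\mapsto h/h(x)-1$$
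is $\Z_\ell$-linear and commutes with $F^n$. By Lemma \ref{weights}, its linear extension kills $M_1$.

Thus if $h\in M$ has image in $M_1$, all partial derivatives of the power series $h$ vanish at all arithmetic points. By density they vanish identically. So $h$ is constant, and hence a root of unity. This shows that $M_1=0$, as claimed.

Now let $x$ be an arithmetic point with $u-1\in\fn^2$, fixed by $F^n$. If $u\neq1$, let $j\geq2$ be maximal with $u-1\in\fn^j$. On the submodule generated by the $F^{ni}u$, the rule $h\mapsto h-1$ defines a nonzero $\Z_\ell$-linear map to $\fn^j/\fn^{j+1}$ which commutes with $F^n$. The eigenvalues of $F^n$ have size $Q^{n/2}$ on the source and size $Q^{nj/2}$ on the target. This is a contradiction.
\end{proof}

\section{Applications to arithmetic local systems}\label{applications}

\subsection{A cover with bad reduction}

\begin{prop}\label{cover}
Let $K$ be a number field and $r\geq2$. For infinitely many primes $q$ there are a connected Galois \'etale cover $Y\to X_{\bar K}$, with group $G$, and a place above $q$, with the following properties.
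\begin{enumerate}
\item $G$ has a normal subgroup $C$ of order $q$. The quotient $G/C$ is cyclic of order $r$ and acts faithfully on $C$.
\item The geometric special fibre of the stable model of $Y$ is the union of a smooth curve $D$, of the same genus as $Y/C$, and disjoint connected curves $Z_s$ indexed by a nonempty set $S$. Each $Z_s$ has positive arithmetic genus and meets $D$ in exactly one point.
\item $G$ preserves $D$. The subgroup $C$ acts trivially on $D$, and $G/C$ permutes $S$ freely.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a connected cyclic \'etale cover $X'\to X_{\bar K}$ of degree $r$, with deck group generated by $\tau$. Let $B\subset\on{Pic}^0(X')$ be the identity component of the kernel of $\Phi_r(\tau^*)$, where $\Phi_r$ is the cyclotomic polynomial. Its dimension is $b=\varphi(r)(g-1)>0$. Fix an integer $m>2b$. Enlarge $K$ so that the cover, $\tau$, the points of $B[m]$ and the $r$-th roots of unity are all defined over $K$.

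Let $v$ be a place of degree one over a sufficiently large prime $q$. Then $q\equiv1\bmod r$, and $X'\to X$ extends to an \'etale cover $\mathcal X'\to\mathcal X$ of smooth proper models at $v$.

We use a familiar trace argument, as in \cite{Ogus}. The trace $t$ of Frobenius on $B$ at $v$ satisfies $t\equiv2b\bmod m$ and $|t|\leq2b\sqrt q<q$. So $t$ is nonzero and prime to $q$. Hence the reduction of $B$ has a geometric point of order $q$. Reduction is surjective on $q$-torsion, and $\tau^*$ is diagonalizable on $B(\bar K)[q]$. We can therefore choose a line bundle $L\in B(\bar K)[q]$ with nontrivial reduction and with $\tau^*L\simeq L^{a}$, where $a\in\F_q^\times$ has order $r$.

Let $Y\to X'$ be the cyclic cover of degree $q$ defined by $L$. The subgroup generated by $L$ is stable under $\tau^*$. So $Y\to X_{\bar K}$ is Galois, and (1) holds.

We now work over the ring of integers of a sufficiently large finite extension of $K_v$. The bundle $L$ defines a $\mu_q$-torsor $\mathcal Y_0\to\mathcal X'$, given locally by $y^q=f$ with $f$ a unit. The reduction of $f$ is not a $q$-th power in the function field of the geometric special fibre, because the reduction of $L$ is nontrivial. Thus the geometric special fibre of $\mathcal Y_0$ is integral, and purely inseparable over that of $\mathcal X'$. In particular $\mathcal Y_0$ is normal. The group $C$ multiplies $y$ by $q$-th roots of unity, so it acts trivially on this fibre.

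Let $\mathcal Y$ be the stable model of $Y$, with its action of $G$. The map $Y\to X'$ extends to stable models \cite[\S4]{LiuLorenzini}. So it factors through a proper birational map $\mathcal Y\to\mathcal Y_0$, whose fibres are connected. Let $D$ be the strict transform of the geometric special fibre of $\mathcal Y_0$. Its normalization is purely inseparable over the special fibre of $\mathcal X'$, hence maps bijectively to it. Therefore $D$ has no nodes, and its genus is that of $X'$. The group $C$ acts trivially on $D$.

Let $S$ be the set of geometric points of the special fibre of $\mathcal X'$ over which the fibre of $\mathcal Y$ is a curve, and let $Z_s$ be that curve with its reduced structure. It is connected and meets $D$ once. If it had arithmetic genus zero, it would be a tree of rational curves attached at one point, contrary to stability. The set $S$ is nonempty because $Y$ has larger genus than $X'$. Finally, $G/C$ acts freely on $\mathcal X'$, and hence on $S$.
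\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Spread $X$ out to a smooth proper family over a smooth $\Q$-variety with function field $K$. The outer action of $G_K$ on $\Delta$ factors through the fundamental group of this variety. So an arithmetic representation remains arithmetic on the fibre over any closed point. We may therefore assume that $K$ is a number field. Take $Y$ as in Proposition \ref{cover}, with $q\neq\ell$.

\emph{The residual representation.} Let $\Gamma$ be the pro-$\ell$ geometric fundamental group of $Y$, and let $H=\Gamma^{\rm ab}\otimes\Q_\ell$. By Section \ref{cycles} there is a decomposition
$$H=H_D\oplus\bigoplus_{s\in S}H_s$$
into the homology groups of the subsurfaces belonging to $D$ and to the $Z_s$. It is orthogonal for the intersection form and compatible with $G$. The group $C$ acts trivially on $H_D$, and $\dim H_D=\dim H^C$ because $D$ and $Y/C$ have the same genus. Hence $H_s^C=0$ for all $s$.

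Fix $s\in S$. Put $k=\F_\ell(\mu_q)$ and $E=W[1/\ell]$. As $H_s\neq0$, some nontrivial character $\psi$ of $C$ occurs in $H_s\otimes E$. A generator of $G/C$ acts on characters of $C$ by $\chi\mapsto\chi^a$, where $a\in\F_q^\times$ has order $r$. Since $a\neq1$, we can choose $\chi$ with $\chi^{1-a}=\psi$. Set
$$\rho_0=\on{Ind}_C^G\chi:\Delta\to GL_r(W).$$
Its restriction to $C$ is $\on{diag}(\chi,\chi^a,\dots,\chi^{a^{r-1}})$. These characters are distinct modulo $\ell$ and are permuted transitively by $G$. So the reduction $\bar\rho$ of $\rho_0$ is absolutely irreducible. Varying $q$ gives infinitely many such $\bar\rho$. The representation $\rho_0$ has finite image, so it is an arithmetic point of $R=R_{\bar\rho}$.

\emph{The units.} Let $\Delta'$ be the quotient of $\Delta$ by the kernel of $\pi_1^{\text{\'et}}(Y)\to\Gamma$. It is an extension of $G$ by $\Gamma$, and $\rho^{\rm univ}$ factors through it.

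Let $\gamma\in\Gamma$ be a vanishing cycle at the node $D\cap Z_s$. A generator of $C$ fixes this node and both its branches, so it fixes the conjugacy class of $\gamma$. It therefore has a lift to $\Delta'$ which commutes with $\gamma$. The closed subgroup generated by this lift is procyclic and has a pro-$\ell$ subgroup of index $q$. So it contains an element $z$ of order $q$, which commutes with $\gamma$ and maps to a generator of $C$.

The matrix $\rho^{\rm univ}(z)$ is diagonalizable over $R$, with eigenvalues which are distinct modulo $\fm_R$. In a basis of eigenvectors we get
$$\rho^{\rm univ}(\gamma)=\on{diag}(u_1,\dots,u_r),\qquad u_i\in1+\fm_R.$$
By Lemma \ref{quasiunipotent}, each $u_i$ is a root of unity at every arithmetic point.

\emph{Their expansion at $\rho_0$.} The loop $\gamma$ bounds the subsurface belonging to $Z_s$. So we may write
$$\gamma=\prod_{i=1}^h[\alpha_i,\beta_i],$$
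where the $\alpha_i,\beta_i\in\Gamma$ map to a symplectic basis of $H_s$. The tangent space of $R[1/\ell]$ at $\rho_0$ is
$$H^1(\Delta,M_r(E))=\on{Hom}_G(H,M_r(E)),$$
with $G$ acting on matrices by conjugation through $\rho_0$. As $R$ is a power series ring, any tangent vector $c$ extends to a deformation $\rho_t$ over $E[t]/t^3$. On $\Gamma$ we have $\rho_t\equiv1+tc\bmod t^2$, and therefore
\begin{equation}\label{expansion}
\rho_t(\gamma)=1+t^2\sum_{i=1}^h\bigl(c(\alpha_i)c(\beta_i)-c(\beta_i)c(\alpha_i)\bigr).
\end{equation}
There is no linear term. So every $u_i-1$ vanishes to order at least two at $\rho_0$.

We now find $c$ for which the sum in \eqref{expansion} is nonzero. That sum is independent of the choice of symplectic basis of $H_s\otimes E$. Choose a symplectic basis of eigenvectors for $C$ whose first pair $e,e'$ has characters $\psi,\psi^{-1}$. Send $e$ and $e'$ to the matrix units $E_{12}$ and $E_{21}$, and send the other basis vectors to zero. By the choice of $\chi$, this map is $C$-equivariant. The stabilizer of $s$ in $G$ is exactly $C$, so the map extends $G$-equivariantly to the sum of the translates of $H_s$. Extend it by zero on the remaining summands of $H$.

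For this $c$, the sum in \eqref{expansion} is $E_{11}-E_{22}\neq0$. Hence some $u_i$ is not equal to $1$. By Proposition \ref{critical}, the arithmetic points of $R$ are not Zariski dense.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lifting}]
Let $v$ be a place of good reduction whose residue characteristic divides neither $\ell$ nor the order of the image of $\bar\rho$. Specialization identifies $R_{\bar\rho}$ with the deformation ring on the reduction of $X$. The points which are arithmetic on the reduction are Zariski dense \cite[\S3]{EK1}. As $R_{\bar\rho}$ is a domain, they remain dense after we remove the hypersurface given by Theorem \ref{main}.
\end{proof}

\subsection{The trivial residual representation}
In this case we contradict Theorem \ref{MM} directly, by exhibiting arbitrarily many independent eigenvalues.

\begin{proof}[Proof of Theorem \ref{trivial}]
Let $\Gamma$ be the maximal pro-$\ell$ quotient of $\Delta$, and let $V=\Gamma^{\rm ab}\otimes\Q_\ell$ be the rational Tate module of the Jacobian. By hypothesis, the stable reduction of $X$ at some place not dividing $\ell$ has a nonseparating node. Its vanishing cycle $\gamma$ has a nonzero class $e\in V$. This class lies in the image of the nilpotent monodromy operator $\mathcal N$ at that place, because the monodromy pairing is nondegenerate \cite[Expos\'e IX]{SGA7}.

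The line spanned by $e$ has infinite $G_K$-orbit. Otherwise it would be stable under an open subgroup, and would have a stable complement by Faltings's semisimplicity theorem \cite{Faltings}. Then $\mathcal N$ would kill the line and preserve the complement, so $e$ would not lie in its image.

Fix $N\geq2$. Choose Galois conjugates $\gamma_1,\dots,\gamma_N$ of $\gamma$ whose classes $e_j$ span distinct lines. By Lemma \ref{quasiunipotent}, the eigenvalues of each $\gamma_j$ are roots of unity at every arithmetic point of $R_r^\square$.

\emph{Choice of a tangent vector.} The space $V^*$ carries the symplectic cup product, and $\dim V\geq4$. For a general $c\in V^*$, all $c(e_j)$ are nonzero, and the $e_j$ restrict to pairwise independent linear forms on $c^\perp$. For general $b_0,b_1\in c^\perp$, the vectors $b_0,b_1,c$ are independent, all $b_0(e_j)$ are nonzero, and the numbers $s_j=b_1(e_j)/b_0(e_j)$ are distinct. After scaling $b_1$, the series
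$$f_j(Z)=(1+s_jZ)^{1/2}$$
lie in $\Z_\ell[[Z]]$. Let $E/\Q_\ell$ be a finite extension containing square roots $\kappa_j$ of the $b_0(e_j)c(e_j)$. The $f_j$ are linearly independent over $E$, by the Vandermonde determinant.

The intersection of their $E$-span with $\cO_E[[Z]]$ has a basis whose reductions have distinct orders of vanishing at $Z=0$. Let $E'/E$ be totally ramified of degree greater than all these orders, with uniformizer $z$. The values of the basis at $z$ have distinct valuations modulo $v(E^\times)$, so they are linearly independent over $E$.

Put $b=b_0+zb_1$ and $\theta_j=\kappa_jf_j(z)$. Then $b$ and $c$ are independent, $b\cup c=0$, and $\theta_j^2=b(e_j)c(e_j)$. Moreover $\theta_1,\dots,\theta_N$ are linearly independent over $\Q_\ell$.

\emph{A formal arc.} Let $\alpha_i,\beta_i$ be standard generators of a surface group with pro-$\ell$ completion $\Gamma$. We look for a representation over $E'[[t]]$ with $\alpha_i\mapsto1+tA_i$ and $\beta_i\mapsto1+tB_i$. The equation to be solved is
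$$t^{-2}\log\prod_i[1+tA_i,1+tB_i]=0.$$
The left side takes values in $\mathfrak{sl}_2(E'[[t]])$, and reduces modulo $t$ to $\sum_i(A_iB_i-B_iA_i)$.

Take for $A_i,B_i$ modulo $t$ the values of $\left(\begin{smallmatrix}0&b\\c&0\end{smallmatrix}\right)$ on $\alpha_i,\beta_i$. The reduced equation holds because $b\cup c=0$. Its derivative is surjective onto $\mathfrak{sl}_2$, because only scalars commute with all these matrices. Hensel's lemma now gives a solution $\rho_t$.

Modulo any power of $t$, the entries of $\rho_t$ generate a finite local $\Z_\ell$-algebra. So $\rho_t$ extends continuously to $\Gamma$, and $\rho_t\oplus\mathbf1^{r-2}$ defines a homomorphism $R_r^\square\to E'[[t]]$. The matrix $(\rho_t(\gamma_j)-1)/t$ has the distinct eigenvalues $\pm\theta_j$ modulo $t$. Hence $\rho_t(\gamma_j)$ has an eigenvalue $1+\theta_jt+O(t^2)$ in $E'[[t]]$.

\emph{Conclusion.} Let $R'$ be obtained from $R_r^\square$ by adjoining, for each $j$, a root $u_j$ of the characteristic polynomial of $\gamma_j$. This ring is local, it is finite and free over $R_r^\square$, and $u_j\in1+\fm_{R'}$. Our homomorphism extends to $R'\to E'[[t]]$, with $u_j\mapsto1+\theta_jt+O(t^2)$. Let $P$ be a minimal prime contained in its kernel; then $\ell\notin P$.

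A relation $\prod_ju_j^{a_j}=1$ in $R'/P$, with $a_j\in\Z_\ell$, gives $\sum_ja_j\theta_j=0$. So the $u_j$ generate a module of rank $N$ in $1+\fm_{R'/P}$.

Suppose the arithmetic points were dense in $\on{Spec}R_r^\square[1/\ell]$. A finite flat map is open, so the points above them would be dense in $\on{Spec}R'[1/\ell]$, and hence in the component defined by $P$. All the $u_j$ are roots of unity at these points. Theorem \ref{MM} would then bound $N$ in terms of $\dim R_r^\square$. But $N$ was arbitrary.
\end{proof}

\subsection{Examples and remaining questions}
The hypersurface in Theorem \ref{main} cannot be replaced by a finite set.

\begin{example}\label{monomial}
Let $\bar\rho$ be as in the proof of Theorem \ref{main}, and let $X'=Y/C$. Twist $\chi$ by a residually trivial $\ell$-adic character of $\pi_1^{\text{\'et}}(X')$, and induce to $\Delta$. This gives a family of lifts of $\bar\rho$ of dimension $2+(2g-2)r$. The members with finite image are arithmetic, and they are Zariski dense in this family.
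\end{example}

Projectivity is used in Lemma \ref{weights}. On an affine curve the cotangent spaces can have a second weight, coming from the punctures, and the proof of Proposition \ref{critical} no longer applies.

Our results have two further limits. First, they concern one residual representation at a time. They do not decide whether arithmetic points are Zariski dense in the algebraic character variety, which contains the lifts of infinitely many residual representations. Second, we have not proved non-density for every $\bar\rho$.

\begin{question}
Let $K$ be a number field. Do the arithmetic lifts fail to be dense for every residual representation of rank at least two? In particular, does the conclusion of Theorem \ref{trivial} hold when $X$ has good reduction at all places not dividing $\ell$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Deligne} P.~Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980).

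\bibitem{DvD} J.~Denef and L.~van den Dries, \emph{$p$-adic and real subanalytic sets}, Ann. of Math. 128 (1988).

\bibitem{EK1} H.~Esnault and M.~Kerz, \emph{Density of arithmetic representations of function fields}, arXiv:2005.12819.

\bibitem{EK2} H.~Esnault and M.~Kerz, \emph{Local systems with quasi-unipotent monodromy at infinity are dense}, Israel J. Math. 257 (2023).

\bibitem{Faltings} G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. 73 (1983).

\bibitem{Fontaine} J.-M.~Fontaine, \emph{Formes diff\'erentielles et modules de Tate des vari\'et\'es ab\'eliennes sur les corps locaux}, Invent. Math. 65 (1982).

\bibitem{Gaitsgory} D.~Gaitsgory, \emph{On de Jong's conjecture}, Israel J. Math. 157 (2007).

\bibitem{SGA7} A.~Grothendieck et al., \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique I} (SGA 7 I), Lecture Notes in Math. 288, Springer, 1972.

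\bibitem{Hida} H.~Hida, \emph{Hecke fields of analytic families of modular forms}, J. Amer. Math. Soc. 24 (2011).

\bibitem{deJong} A.~J.~de Jong, \emph{A conjecture on arithmetic fundamental groups}, Israel J. Math. 121 (2001).

\bibitem{Lafforgue} L.~Lafforgue, \emph{Chtoucas de Drinfeld et correspondance de Langlands}, Invent. Math. 147 (2002).

\bibitem{Lam} Y.~H.~J.~Lam, \emph{Motivic local systems on curves and Maeda's conjecture}, arXiv:2211.06120.

\bibitem{LL} A.~Landesman and D.~Litt, \emph{Canonical representations of surface groups}, arXiv:2205.15352.

\bibitem{Litt1} D.~Litt, \emph{Arithmetic representations of fundamental groups I}, arXiv:1708.06827.

\bibitem{Litt2} D.~Litt, \emph{Arithmetic representations of fundamental groups II: finiteness}, arXiv:1809.03524.

\bibitem{LiuLorenzini} Q.~Liu and D.~Lorenzini, \emph{Models of curves and finite covers}, Compositio Math. 118 (1999).

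\bibitem{Mazur} B.~Mazur, \emph{Deforming Galois representations}, in Galois groups over $\Q$, MSRI Publ. 16, Springer, 1989.

\bibitem{Mochizuki} S.~Mochizuki, \emph{A combinatorial version of the Grothendieck conjecture}, Tohoku Math. J. 59 (2007).

\bibitem{Monsky} P.~Monsky, \emph{On $p$-adic power series}, Math. Ann. 255 (1981).

\bibitem{Ogus} A.~Ogus, \emph{Hodge cycles and crystalline cohomology}, in Lecture Notes in Math. 900, Springer, 1982.

\bibitem{Raynaud} M.~Raynaud, \emph{$p$-groupes et r\'eduction semi-stable des courbes}, in The Grothendieck Festschrift III, Birkh\"auser, 1990.

\bibitem{Saidi} M.~Sa\"idi, \emph{Rev\^etements mod\'er\'es et groupe fondamental de graphe de groupes}, Compositio Math. 107 (1997).

\bibitem{Serban} V.~Serban, \emph{An infinitesimal $p$-adic multiplicative Manin--Mumford conjecture}, J. Th\'eor. Nombres Bordeaux 30 (2018).

\bibitem{Serre} J.-P.~Serre, \emph{Local fields}, Graduate Texts in Math. 67, Springer, 1979.

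\bibitem{SerreTate} J.-P.~Serre and J.~Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. 88 (1968).

\end{thebibliography}

\end{document}
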